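\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\dvol}{\mathrm{dVol}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the Proportionality Principle]{A short proof of the Proportionality Principle for the Lipschitz simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Franceschini's theorem that the Lipschitz simplicial volume satisfies the Proportionality Principle on all complete manifolds of finite volume. Straightening is replaced by a \emph{rounding} of simplices, given by an explicit formula, and neither chain homotopies nor measure homology are needed.
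\end{abstract}

\maketitle

\section{Introduction and outline of the paper}\label{sec:intro}

Gromov's simplicial volume $\|M\|$ measures how many singular simplices, counted with real weights, it takes to represent the fundamental class of a closed oriented manifold $M$. No metric enters the definition. Nevertheless, once the Riemannian universal cover is fixed, $\|M\|$ is a constant multiple of the volume. This is the \emph{Proportionality Principle}:

\begin{theorem}[\cite{G}]\label{thm:closed}
If two closed Riemannian manifolds $M$ and $N$ have isometric universal covers, then $\|M\|/\vol M=\|N\|/\vol N$.
\end{theorem}

One can prove this by averaging bounded cocycles over the isometry group of the cover \cite{G,Bu,Fri}. One can also average cycles. This is Thurston's \emph{smearing} \cite{T}, and it yields a measure on the space of simplices rather than a chain. L\"oh \cite{L} completed the second approach by showing that such measures compute the simplicial volume.

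For open manifolds the fundamental class is represented by locally finite cycles, and Theorem~\ref{thm:closed} becomes false. For instance, a product of three finite-area hyperbolic surfaces has positive simplicial volume when the factors are closed, and zero simplicial volume when all of them have cusps (see \cite{G,LS}). The principle is restored by passing to Gromov's \emph{Lipschitz simplicial volume} $\|M\|_{\lip}$, in which the simplices of a cycle must share a Lipschitz bound. This was shown by L\"oh and Sauer \cite{LS} in non-positive curvature, by Strza{\l}kowski \cite{S} for curvature bounded above, and by Franceschini in general:

\begin{theorem}[Main theorem, \cite{F}]\label{thm:main}
If two complete Riemannian manifolds $M$ and $N$ of finite volume have isometric universal covers, then the equality
$$\frac{\|M\|_{\lip}}{\vol M}=\frac{\|N\|_{\lip}}{\vol N}$$
holds in $[0,\infty]$.
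\end{theorem}

The only earlier proof in this generality that we know of is the one in \cite{F}. It builds a \emph{pseudostraightening} of simplices by induction on the dimension, together with a coherent and measurable system of Lipschitz homotopies. The construction uses CAT($\kappa$) comparison, a relative smoothing lemma based on Nash's embedding theorem, and nets in spaces of simplices. The homotopies then serve to compare two smearing maps in measure homology.

We prove Theorem~\ref{thm:main} without any of these steps, thanks to two observations. First, the replacement of a simplex can be written down in all dimensions at once: each vertex chooses a mesh, and the corresponding piecewise affine approximations of the simplex are combined using barycentric coordinates. Second, no chain homotopy is needed to identify the class of the resulting cycle: it suffices to let the meshes tend to zero and to apply dominated convergence.

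Several ingredients come from earlier work. Discrete smearing, and the use of the volume form to recognize its class, are taken from L\"oh and Sauer \cite{LS}. Lemmas~\ref{lem:haar} and~\ref{lem:degree} are also theirs, and we include short proofs. The closest relative of our construction is the piecewise straightening of \cite{S}, where a simplex is subdivided, the new vertices are moved to a net, and the pieces are straightened and glued back. There the curvature bound allows a single mesh for the whole manifold. Approximating at a scale that varies from place to place is an idea of \cite{F}, which also uses a Euclidean embedding with a tubular retraction. Lipschitz control of approximations on regular subdivisions is a known technique (see \emph{e.g.}\ \cite{CDMW}). So are the almost everywhere convergence of derivatives of interpolants, and the use of barycentric weights to make vertex-dependent data compatible with faces; both appear, for another purpose, in \cite[proof of Proposition~2.2]{LW}.

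Section~\ref{sec:def} contains the definitions and the statement of the rounding theorem. We prove that theorem in Section~\ref{sec:round} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The proofs rely only on textbook results.

\section{Basic definitions and strategy of the proof}\label{sec:def}

Manifolds are smooth, connected, oriented, without boundary and of dimension $n\ge1$. Chains have real coefficients. Our model for the standard simplex is
$$\Delta^k=\{x\in\R^k : 1\ge x_1\ge\dots\ge x_k\ge0\},$$
with the distance given by the maximum norm. Its vertices are $v_j=e_1+\dots+e_j$, for $0\le j\le k$. With the conventions $x_0=1$ and $x_{k+1}=0$, its barycentric coordinates are $t_j=x_j-x_{j+1}$. In this model $\Delta^k$ has diameter at most $1$. The face inclusions, which repeat a coordinate or insert a $1$ or a $0$, are isometric. Any other affine model, with any norm, changes Lipschitz constants by a bounded factor and leads to the same invariant.

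Let $N$ be a Riemannian manifold. We write $S_k^L(N)$ for the space of $L$-Lipschitz maps $\Delta^k\to N$, with the topology of uniform convergence, and $\partial_j\colon S_k^L(N)\to S_{k-1}^L(N)$ for the face operators. A set of simplices is \textbf{locally finite} if only finitely many of its members meet any given compact subset of $N$. Such a set is countable. A formal sum $c=\sum_i a_i\sigma_i$, with distinct $\sigma_i$ and non-zero $a_i$, is a \textbf{locally finite chain} if $\{\sigma_i\}$ is locally finite. It is \textbf{Lipschitz} if all the $\sigma_i$ are $L$-Lipschitz for a single $L$. Its norm is $\|c\|_1=\sum_i|a_i|\in[0,\infty]$.

The top homology $H_n^{\lf}(N)$ of the complex of locally finite chains is the line spanned by the fundamental class $[N]$. So every locally finite $n$-cycle $c$ has a \textbf{degree}, defined by $[c]=\deg(c)\,[N]$. The degree can be read off at any point $y\in N$: after discarding the simplices that miss $y$, the chain $c$ represents $\deg(c)$ times the orientation class of $H_n(N,N\setminus\{y\})$.

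\begin{dfn}[\cite{G,LS}]\label{def:lip}
The \textbf{Lipschitz simplicial volume} of $N$ is
$$\|N\|_{\lip}=\inf\{\|c\|_1 : c \text{ is a locally finite Lipschitz $n$-cycle of degree }1\}.$$
\end{dfn}

In \cite{F} the infimum is taken over the representatives of the class that corresponds to $[N]$ under the isomorphism between locally finite Lipschitz homology and $H_*^{\lf}(N)$ \cite[Theorem~3.3]{LS}. These are exactly the cycles of Definition~\ref{def:lip}.

By Rademacher's theorem, a simplex $\sigma\in S_n^L(N)$ is differentiable almost everywhere. We define its Jacobian by $\sigma^*\dvol=J_\sigma\,dx_1\wedge\dots\wedge dx_n$ at interior points of differentiability, and by $J_\sigma=0$ elsewhere. The \textbf{signed volume} of $\sigma$ is
$$V(\sigma)=\int_{\Delta^n}J_\sigma\,dx .$$
The partial derivatives $D_i\sigma$ have length at most $L$, so $|J_\sigma|\le L^n$ and $|V(\sigma)|\le L^n$. Hence $V$ extends linearly, by absolutely convergent sums, to Lipschitz chains of finite norm.

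\subsection*{Strategy of the proof}
Take a fundamental cycle of $M$, lift each of its simplices to the universal cover, move it by a random isometry, and project it to $N$. We would like to take the expected value of the result. For this to be a locally finite cycle, we first round each simplex of $N$ to a member of a locally finite family, in a way that respects faces.

When $N$ is compact this is easy. Embed $N$ in a Euclidean space, replace the simplex by a piecewise affine map of small mesh whose vertices go to a fine lattice, and retract to $N$. When $N$ is open the mesh may have to shrink towards infinity, and yet adjacent simplices must agree on their common face. We therefore attach a mesh to each \emph{vertex}, and give weight $t_j$ to the approximation chosen by the $j$-th vertex. A vertex then has no influence on the opposite face. The outcome is the following statement.

\begin{theorem}\label{thm:round}
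Let $N$ be a complete Riemannian $n$-manifold, let $L>0$, and put $L'=n(L+1)$. There are \emph{rounding operators}
$$q_\nu\colon S_k^L(N)\to S_k^{L'}(N),\qquad \nu\in\N,\quad 0\le k\le n,$$
with the following properties.
\begin{enumerate}
\item Each $q_\nu$ commutes with all the face operators.
\item Each $q_\nu$ has locally finite image and Borel fibres.
\item For every $\sigma\in S_n^L(N)$ we have $V(q_\nu\sigma)\to V(\sigma)$ as $\nu\to\infty$.
\end{enumerate}
\end{theorem}

\section{Rounding}\label{sec:round}

Fix $N$ and $L$ as in Theorem~\ref{thm:round}. By Whitney's embedding theorem and the tubular neighbourhood theorem \cite[Chapter~6]{Lee}, we may regard $N$ as a smooth submanifold of some $\R^s$, with an open neighbourhood $U$ and a smooth retraction $r\colon U\to N$. The embedding need not be isometric. We write $|\cdot|$ for the Euclidean norm, $|\cdot|_N$ for the Riemannian norm and $d$ for the Riemannian distance. Throughout, $0\le k\le n$.

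\subsection*{Piecewise affine approximation}
For an integer $m\ge1$, the hyperplanes
\begin{equation}\label{eq:walls}
x_i-x_j\in\tfrac1m\Z,\qquad 0\le i<j\le k,
\end{equation}
cut $\Delta^k$ into a triangulation $T_m$, the classical \emph{edgewise subdivision} \cite{Fre,EG}. The vertices of a $k$-simplex of $T_m$ are obtained from a point of $\frac1m\Z^k$ by adding $e_1/m,\dots,e_k/m$ one at a time, in some order. Such a simplex thus has diameter at most $1/m$, and for each $i$ it has exactly one edge of the form $[w,w+e_i/m]$. The hyperplanes \eqref{eq:walls} trace on each face of $\Delta^k$ the analogous family for $\Delta^{k-1}$, so $T_m$ restricts to $T_m$ on every face.

For $\sigma\in S_k^L(N)$, let $P_m\sigma\colon\Delta^k\to\R^s$ be the map which is affine on the simplices of $T_m$ and satisfies
$$P_m\sigma(w)=m^{-2}\lfloor m^2\sigma(w)\rfloor\qquad\text{for every vertex $w$ of $T_m$},$$
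the integer part being taken in each coordinate. Then $P_m$ commutes with the face operators. For a tuple $\mm=(m_0,\dots,m_k)$ of positive integers we set
$$P_\mm\sigma=\sum_{j=0}^k t_j\,P_{m_j}\sigma .$$

Call $x\in\Delta^k$ \textbf{generic} if it lies on none of the hyperplanes \eqref{eq:walls}, for any $m$. Almost every point is generic. A generic point $x$ is interior to a $k$-simplex of $T_m$, and we use the edge $[w,w+e_i/m]$ of that simplex to define the difference quotient
$$Q_{i,m}(x)=m\bigl(\sigma(w+e_i/m)-\sigma(w)\bigr).$$

Now suppose that the image of $\sigma$ lies in a compact set $K\subseteq N$. The tangent vectors $\xi$ at points of $K$ with $|\xi|_N\le L$ satisfy $|\xi|\le A$ for some constant $A$, so $\sigma$ is $A$-Lipschitz as a map to $\R^s$. In what follows, the constants in $O(\cdot)$ may depend on $K$, $L$ and the embedding, but not on $\sigma$, $x$ or the meshes. Taking integer parts moves each vertex value by $O(1/m^2)$. Therefore
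$$P_m\sigma=\sigma+O(1/m),\qquad D_iP_m\sigma=Q_{i,m}+O(1/m),$$
the first estimate holding everywhere and the second at generic points. Since $\sum_jt_j=1$ and $\sum_jD_it_j=0$, we can write
$$D_iP_\mm\sigma=\sum_jt_j\,D_iP_{m_j}\sigma+\sum_j(D_it_j)\,(P_{m_j}\sigma-\sigma).$$
Setting $h=1/\min_jm_j$, we obtain
\begin{equation}\label{eq:estimate}
P_\mm\sigma=\sigma+O(h),\qquad D_iP_\mm\sigma=\sum_jt_j\,Q_{i,m_j}+O(h).
\end{equation}
Notice that no bound on the ratios of the $m_j$ is required.

\subsection*{Retracting to the manifold}
The next two lemmas are consequences of \eqref{eq:estimate}.

\begin{lem}\label{lem:lip}
For every compact $K\subseteq N$ there is an integer $m(K)\ge1$ with the following property. If $\sigma\in S_k^L(N)$ has image in $K$ and $\min_jm_j\ge m(K)$, then $P_\mm\sigma$ takes values in $U$, and $r\circ P_\mm\sigma$ is an $L'$-Lipschitz simplex at uniform distance at most $1$ from $\sigma$.
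\end{lem}

\begin{proof}
Put $f=P_\mm\sigma$, and let $K'\subseteq U$ be a compact neighbourhood of $K$ in $\R^s$. Below, ``small $h$'' means smaller than a threshold that does not depend on $\sigma$. By \eqref{eq:estimate} and the uniform continuity of $r$ on $K'$, for small $h$ the map $f$ takes values in $K'$, and $r\circ f$ is within distance $1$ of $r\circ\sigma=\sigma$.

Consider the continuous function
$$\Psi\colon U\times\R^s\to\R,\qquad \Psi(y,\xi)=|dr_y(\xi)|_N .$$
It is convex in $\xi$. Since $r$ is the identity on $N$, it equals $|\xi|_N$ when $y\in N$ and $\xi\in T_yN$.

Let $x$ be generic. The vector $Q_{i,m_j}(x)$ is the mean velocity of $\sigma$ along an edge contained in the $h$-neighbourhood of $x$. Hence, by \eqref{eq:estimate}, $D_if(x)$ is an average of vectors of the form $\xi+O(h)$, where
$$\xi\in T_yN,\qquad |\xi|_N\le L,\qquad y\in K,\qquad f(x)=y+O(h).$$
We have $\Psi(y,\xi)\le L$, and $\Psi$ is uniformly continuous on $K'\times\{|\xi|\le A+1\}$. So for small $h$ all these vectors satisfy $\Psi(f(x),\xi+O(h))\le L+1$. By convexity,
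$$|D_i(r\circ f)(x)|_N=\Psi\bigl(f(x),D_if(x)\bigr)\le L+1 .$$

The hyperplanes defining $T_{m_0},\dots,T_{m_k}$ cut $\Delta^k$ into finitely many closed convex $k$-dimensional cells. On each cell $r\circ f$ is smooth and generic points are dense. Thus $r\circ f$ is $n(L+1)$-Lipschitz on each cell, and therefore on the convex set $\Delta^k$.
\end{proof}

\begin{lem}\label{lem:conv}
For every $\sigma\in S_n^L(N)$ we have $V(r\circ P_\mm\sigma)\to V(\sigma)$ as $\min_jm_j\to\infty$.
\end{lem}

\begin{proof}
Let $x$ be a generic point at which $\sigma$ is differentiable. Both ends of the edge defining $Q_{i,m}(x)$ are within $1/m$ of $x$, so $Q_{i,m}(x)\to D_i\sigma(x)$ as $m\to\infty$. By \eqref{eq:estimate}, the value and the differential of $P_\mm\sigma$ at $x$ converge to those of $\sigma$. Hence $J_{r\circ P_\mm\sigma}\to J_{r\circ\sigma}=J_\sigma$ almost everywhere. By Lemma~\ref{lem:lip} these Jacobians are eventually bounded by $(L')^n$, and dominated convergence applies.
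\end{proof}

\subsection*{The choice of the meshes}
It remains to say which mesh a vertex chooses.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Fix $o\in N$. For $y\in N$, let $K_y$ be the closed ball with centre $o$ and radius $\lceil d(o,y)+L\rceil$. It is compact because $N$ is complete. The function $y\mapsto m(K_y)$ is Borel and takes finitely many values on each bounded set. For $\sigma\in S_k^L(N)$ we define
\begin{equation}\label{eq:round}
q_\nu\sigma=r\circ\sum_{j=0}^kt_j\,P_{m_j}\sigma,\qquad\text{where}\quad m_j=m(K_{\sigma(v_j)})+\nu .
\end{equation}
Each of the balls $K_{\sigma(v_j)}$ contains the image of $\sigma$. Apply Lemma~\ref{lem:lip} to one for which $m_j$ is least. It shows that $q_\nu\sigma$ is well defined, $L'$-Lipschitz, and within distance $1$ of $\sigma$.

(1) On the $j$-th face of $\Delta^k$ the coordinate $t_j$ vanishes, and the other barycentric coordinates restrict to those of the face. The integer attached to a vertex depends only on its image in $N$, and each $P_m$ commutes with $\partial_j$. So \eqref{eq:round} restricts on this face to the formula for $q_\nu\partial_j\sigma$.

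(2) The simplex $q_\nu\sigma$ is determined by a finite list of integers: the $m_j$, and the coordinates of $\lfloor m_j^2\sigma(w)\rfloor$ for the vertices $w$ of each $T_{m_j}$. The simplices $\sigma$ with a given list form a Borel set, since evaluation at a point of $\Delta^k$ is continuous. There are countably many lists, so the fibres of $q_\nu$ are Borel. If $q_\nu\sigma$ meets a compact set $Z$, then $\sigma$ lies in the closed $(L+1)$-neighbourhood of $Z$ in $N$. This neighbourhood is compact, hence bounded both in $N$ and in $\R^s$. So only finitely many lists can occur, and the image of $q_\nu$ is locally finite.

(3) Since $m_j\ge\nu$ for all $j$, this follows from Lemma~\ref{lem:conv}.
\end{proof}

\section{Proof of the Proportionality Principle}\label{sec:proof}

Let $M$ and $N$ be as in Theorem~\ref{thm:main}, and let $p_M\colon X\to M$ and $p_N\colon X\to N$ be Riemannian universal coverings. The Lipschitz simplicial volume does not depend on the orientation, so we may assume that both maps preserve it. Their deck groups $\Gamma$ and $\Lambda$ are then countable discrete subgroups of the group $G$ of orientation-preserving isometries of $X$. With the compact-open topology, $G$ is locally compact and second countable, and $\{g\in G: gB\cap B\ne\emptyset\}$ is compact for every compact $B\subseteq X$. These are standard consequences of the Arzel\`a--Ascoli theorem, as $X$ is complete.

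\subsection*{Smearing}
The finiteness of the volume gives a meaning to ``a random isometry''.

\begin{lem}[\cite{LS}]\label{lem:haar}
There is a Borel probability measure $\mu$ on $\Lambda\backslash G$ which is invariant under the right action of $G$.
\end{lem}

\begin{proof}
Let $\eta$ be a left Haar measure on $G$, and let $F\subseteq X$ be a Borel set meeting every $\Lambda$-orbit exactly once, so that $\vol F=\vol N$. Since $\Lambda$ acts freely, for each $x\in X$ the set $E_x=\{g\in G: gx\in F\}$ is a Borel fundamental domain for the left action of $\Lambda$ on $G$. Restrict $\eta$ to a Borel fundamental domain and push it forward to a measure $\mu$ on $\Lambda\backslash G$. By left invariance, $\mu$ is non-zero and does not depend on the fundamental domain.

Let $B\subseteq X$ be a closed ball of radius $1$, and put $C=\{g: gB\cap B\ne\emptyset\}$. If $y\in g_0B$, then $\{g: y\in gB\}\subseteq g_0C$. Tonelli's theorem now gives
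\begin{align*}
\mu(\Lambda\backslash G)\,\vol B&=\int_B\eta(E_x)\,dx=\int_G\vol(gB\cap F)\,d\eta(g)\\
&=\int_F\eta\{g: y\in gB\}\,dy\le\eta(C)\,\vol N<\infty .
\end{align*}
So we may normalize $\mu$ to have mass $1$. A right translation multiplies $\eta$ by a constant and takes fundamental domains to fundamental domains. It therefore multiplies $\mu$ by that constant. As it preserves the total mass, the constant is $1$.
\end{proof}

Fix $L>0$, and let $q_\nu$ be the rounding operators of $N$ given by Theorem~\ref{thm:round}. Let $\sigma\in S_k^L(M)$, with $k\le n$, and let $\widetilde\sigma$ be a lift of $\sigma$ to $X$. The lift is $L$-Lipschitz, because $\Delta^k$ is convex and $p_M$ preserves lengths. So $\Lambda g\mapsto p_Ng\widetilde\sigma$ is a continuous map $\Lambda\backslash G\to S_k^L(N)$. As in \cite{LS}, we define the \textbf{discrete smearing} of $\sigma$ by
$$\varphi_\nu(\sigma)=\sum_{\tau\in q_\nu(S_k^L(N))}\mu\{\Lambda g : q_\nu(p_Ng\widetilde\sigma)=\tau\}\cdot\tau .$$
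By Theorem~\ref{thm:round}(2), the sets on the right form a countable Borel partition of $\Lambda\backslash G$. Thus $\varphi_\nu(\sigma)$ has norm $1$: it is the probability distribution of the random simplex $q_\nu(p_Ng\widetilde\sigma)$. It does not depend on the lift, since two lifts differ by an element of $\Gamma\subseteq G$ and $\mu$ is right invariant. For a chain $c=\sum_ia_i\sigma_i$ of $L$-Lipschitz simplices with $\|c\|_1<\infty$, we set $\varphi_\nu(c)=\sum_ia_i\varphi_\nu(\sigma_i)$. The series converges absolutely in the norm $\|\cdot\|_1$.

\begin{lem}\label{lem:smear}
Let $c=\sum_ia_i\sigma_i$ be a locally finite $n$-cycle of $M$, of finite norm, whose simplices are $L$-Lipschitz. Then $\varphi_\nu(c)$ is a locally finite Lipschitz cycle of $N$, and
$$\|\varphi_\nu(c)\|_1\le\|c\|_1,\qquad \lim_{\nu\to\infty}V(\varphi_\nu(c))=V(c).$$
\end{lem}

\begin{proof}
The norm estimate is the triangle inequality. All the simplices of $\varphi_\nu(c)$ belong to the image of $q_\nu$, so this chain is locally finite and Lipschitz.

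The chain $\partial_j\varphi_\nu(\sigma)$ is the distribution of the random simplex $\partial_jq_\nu(p_Ng\widetilde\sigma)$, which equals $q_\nu(p_Ng\,\partial_j\widetilde\sigma)$ by Theorem~\ref{thm:round}(1). Since $\partial_j\widetilde\sigma$ is a lift of $\partial_j\sigma$, we get $\partial_j\varphi_\nu(\sigma)=\varphi_\nu(\partial_j\sigma)$. Both $\partial$ and $\varphi_\nu$ are bounded for $\|\cdot\|_1$, hence $\partial\varphi_\nu(c)=\varphi_\nu(\partial c)=0$.

Finally,
$$V(\varphi_\nu(c))=\sum_ia_i\int_{\Lambda\backslash G}V\bigl(q_\nu(p_Ng\widetilde\sigma_i)\bigr)\,d\mu(\Lambda g).$$
The integrands are bounded by $(L')^n$, and by Theorem~\ref{thm:round}(3) they converge pointwise to $V(p_Ng\widetilde\sigma_i)$. This number equals $V(\sigma_i)$, because $p_M$, $g$ and $p_N$ are orientation-preserving local isometries. As $\sum_i|a_i|<\infty$, dominated convergence gives the limit $\sum_ia_iV(\sigma_i)=V(c)$.
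\end{proof}

\subsection*{The conclusion of the proof}
We still have to pass from signed volumes to degrees. For this we use the area formula \cite[3.2.5 and 3.2.46]{Fe}: if $\sigma\colon\Delta^n\to Y$ is a Lipschitz map to a Riemannian $n$-manifold and $u$ is a bounded measurable function on $\Delta^n$, then
\begin{equation}\label{eq:area}
\int_{\Delta^n}u\,|J_\sigma|\,dx=\int_Y\ \sum_{x\in\sigma^{-1}(y)}u(x)\ dy .
\end{equation}

\begin{lem}[{cf.\ \cite[Proposition~4.4]{LS}}]\label{lem:degree}
Let $Y$ be a Riemannian $n$-manifold of finite volume, and let $c=\sum_ia_i\sigma_i$ be a locally finite Lipschitz $n$-cycle of $Y$ of finite norm. Then $V(c)=\deg(c)\,\vol Y$.
\end{lem}

\begin{proof}
Apply \eqref{eq:area} to $\sigma_i$, first with $u=1$ and then with $u$ the indicator function of $\{J_{\sigma_i}=0\}$. We find that, for almost every $y\in Y$ and all $i$, the set $\sigma_i^{-1}(y)$ is finite and consists of interior points at which $\sigma_i$ has an invertible differential. Near such a point $x$, in a chart, the first-order term of $\sigma_i$ dominates the remainder, so the local degree of $\sigma_i$ at $x$ is $\sgn J_{\sigma_i}(x)$. Computing in $H_n(Y,Y\setminus\{y\})$, we get
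$$\deg(c)=\sum_ia_i\sum_{x\in\sigma_i^{-1}(y)}\sgn J_{\sigma_i}(x)\qquad\text{for almost every }y\in Y.$$
Integrate over $Y$. We may do so term by term, by \eqref{eq:area} with $u=1$ and the finiteness of $\sum_i|a_i|\int|J_{\sigma_i}|\,dx$. By \eqref{eq:area} with $u=\sgn J_{\sigma_i}$, the $i$-th term has integral $a_iV(\sigma_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $c$ is a locally finite Lipschitz $n$-cycle of $M$ of degree $1$ and finite norm. Let $L>0$ be a Lipschitz bound for its simplices, and put $c_\nu=\varphi_\nu(c)$. Lemmas~\ref{lem:smear} and~\ref{lem:degree} give
$$\deg(c_\nu)\,\vol N=V(c_\nu)\longrightarrow V(c)=\vol M .$$
For large $\nu$ the degree of $c_\nu$ is therefore positive, and $c_\nu/\deg(c_\nu)$ is a locally finite Lipschitz cycle of degree $1$. Hence
$$\|N\|_{\lip}\le\lim_{\nu\to\infty}\frac{\|c\|_1}{\deg(c_\nu)}=\frac{\vol N}{\vol M}\,\|c\|_1 .$$
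Taking the infimum over $c$, we obtain $\|N\|_{\lip}/\vol N\le\|M\|_{\lip}/\vol M$. If there is no such $c$, then $\|M\|_{\lip}=\infty$ and the same inequality holds trivially. Exchanging $M$ and $N$ gives the opposite inequality.
\end{proof}

\end{document}
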